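\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Con}{\mathcal{P}}
\newcommand{\Glo}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Free boundaries at corners]{Contact between the free boundary and the corners of a convex domain in the obstacle and Alt-Phillips problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the obstacle problem and the Alt-Phillips problem with $\gamma\in[1,2)$, we determine which corners of a convex domain the free boundary can reach when the Dirichlet data vanish. It never reaches a vertex. At any other point of contact it is tangent to the largest linear subspace of the closed tangent cone. For the classical obstacle problem, we find the sharp order of the cusp that forms along an edge.

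For convex domains, this answers in all dimensions a question of Shahgholian, who treated the plane. The proof uses no monotonicity formula and applies to nonconvex fully nonlinear operators.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the way a free boundary meets a fixed boundary that has corners. Let $n\ge2$, let $\Omega\subset\R^n$ be an open convex set with $0\in\partial\Omega$, and let $\gamma\in[1,2)$. We consider continuous solutions to
\begin{equation}\label{main}
\begin{cases}
F(D^2u)=\gamma u^{\gamma-1}\chi_{\{u>0\}}&\text{in }\Omega\cap B_1,\\
u\ge0&\text{in }\Omega\cap B_1,\\
u=0&\text{on }\partial\Omega\cap B_1.
\end{cases}
\end{equation}
Except in Theorem \ref{inhom}, the operator satisfies
\begin{equation}\label{hyp}
\begin{cases}
F\text{ is uniformly elliptic and positively homogeneous of degree one},\\
\text{if }\gamma>1,\text{ then }F(O^TXO)=F(X)\text{ for all orthogonal matrices }O.
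\end{cases}
\end{equation}
This covers the Laplacian and the Pucci operators, and for $\gamma=1$ all Bellman and Isaacs operators. The \emph{free boundary} and the scaling exponent are
$$
\Gamma(u):=\partial\{u>0\}\cap\Omega\cap B_1,\qquad \beta:=\frac{2}{2-\gamma}\ge2.
$$
We ask when $\Gamma(u)$ can reach the origin, and what it looks like if it does.

\medskip

When $F$ is the Laplacian, \eqref{main} is the obstacle problem for $\gamma=1$ \cite{C,PSU} and the Alt-Phillips problem for $\gamma\in(1,2)$ \cite{AP}. If the fixed boundary is smooth, the free boundary of the obstacle problem touches it tangentially. This goes back to Apushkinskaya-Uraltseva \cite{AU} and Shahgholian-Uraltseva \cite{SU}. For convex fully nonlinear operators and a flat boundary, tangential touch is due to Indrei-Minne \cite{IM} and Indrei \cite{I} when $\gamma=1$, and to Wang-Yu \cite{WaY} when $\gamma\in(1,2)$. For the interior theory with nonlinear operators and $\gamma>1$, see \cite{WuY,Z}.

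The study of corners was started by Shahgholian \cite{S}, who asked when the free boundary enters a corner of the fixed boundary. For the classical obstacle problem in the plane, he proved that it does not enter a corner of angle less than $\pi$, and he left higher dimensions and more general situations open. Motivated by a Hele-Shaw flow on a table, Allen-Shahgholian \cite{AS} later used a boundary Harnack principle with right-hand side to study whether the \emph{positive set} reaches a corner; see also \cite{AKS}. To our knowledge, the behavior of the \emph{free boundary} at a corner reached by the positive set has remained open for $n\ge3$, even for the Laplacian in a polyhedron.

\medskip

We settle this problem for convex domains. The answer involves the \emph{tangent cone} and its \emph{spine},
$$
K:=\bigcup_{r>0}r^{-1}\Omega,\qquad L:=\overline K\cap(-\overline K).
$$
The spine is a linear subspace. It is a hyperplane at a smooth point, a line on an edge of a polyhedron in $\R^3$, and $\{0\}$ at a vertex. The answer also involves the exponent $\alpha(K)\ge1$ of Definition \ref{exponent}. For the Laplacian, this is the degree of the positive homogeneous harmonic function in $K$ that vanishes on $\partial K$.

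Our main result is the following.

\begin{theorem}\label{mt}
Let $F$ satisfy \eqref{hyp}, let $\gamma\in[1,2)$, and let $u$ solve \eqref{main} with $0\in\overline{\Gamma(u)}$. Then
\begin{equation}\label{criterion}
\alpha(K)<\beta\quad\text{and}\quad L\ne\{0\}.
\end{equation}
Moreover, there are $r_0>0$ and a modulus of continuity $\sigma$, independent of $u$, such that
\begin{equation}\label{spine}
\Gamma(u)\cap B_{r_0}\subset\{x:\ \dist(x,L)\le\sigma(|x|)|x|\},
\end{equation}
and $\Gamma(u)\cap B_{r_0}$ is the intersection of a Lipschitz graph with $\Omega\cap B_{r_0}$.
\end{theorem}

When $L$ is a hyperplane, \eqref{spine} is tangential touch. When $L=\{0\}$, the theorem says that near the vertex every solution is either identically zero or positive throughout $\Omega$. For $n=2$ this contains the result of \cite{S} quoted above. For the classical obstacle problem, the graph property and \cite{C} show that singular free boundary points cannot accumulate at the origin.

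In higher dimensions the free boundary does enter some convex corners, and \eqref{criterion} identifies them exactly.

\begin{theorem}\label{converse}
Let $F$ satisfy \eqref{hyp}, let $\gamma\in[1,2)$, and let $\Omega=K$ be a convex cone satisfying \eqref{criterion}. Then \eqref{main} has a solution with $0\in\overline{\Gamma(u)}$.
\end{theorem}

For the classical obstacle problem we also obtain the optimal rate in \eqref{spine}.

\begin{theorem}\label{cusp}
Let $F=\Delta$ and $\gamma=1$. Let $\Omega=K$ be a convex cone that satisfies \eqref{criterion} and is not a half-space, and put
$$
\kappa:=\frac1{2-\alpha(K)}>1.
$$
There are $r_0,C>0$, depending only on $K$, such that every solution with $0\in\overline{\Gamma(u)}$ satisfies
$$
\Gamma(u)\cap B_{r_0}\subset\{x:\ \dist(x,L)\le C|x|^{\kappa}\}.
$$
For some such solution, there are $c>0$ and points $x_j\in\Gamma(u)$ with $x_j\to0$ and $\dist(x_j,L)\ge c|x_j|^\kappa$.
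\end{theorem}

For example, in a convex polyhedron in $\R^3$ the free boundary of the obstacle problem avoids all vertices, and all edges of dihedral angle $\theta\le\pi/2$. It can reach an obtuse edge, but only in a cusp along the edge, and the sharp order of this cusp is $\theta/(2\theta-\pi)$.

When $\gamma>1$, blow-ups see only the linearization of $F$ at zero, as in \cite{WaY}. This gives a version without homogeneity or symmetry.

\begin{theorem}\label{inhom}
Let $\gamma\in(1,2)$, and let $F$ be uniformly elliptic with $F(X)=\tr X+o(|X|)$ as $X\to0$. Suppose that the exponent $\alpha(K)$ of the Laplacian is less than $\beta$. Then \eqref{spine} holds for all solutions to \eqref{main} with $0\in\overline{\Gamma(u)}$. In particular, no such solution exists if $L=\{0\}$.
\end{theorem}

For a half-space, this gives the tangential touch of \cite{WaY} without the convexity of $F$.

For the Laplacian and $\gamma=1$, the role of the threshold $\alpha(K)=2$ is known from \cite{S,AS}; the new information is about the cones below this threshold. The convexity of $\Omega$ cannot be dropped (Remark \ref{nonconvex}). We do not classify nonconvex corners, and we do not treat $\gamma<1$.

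\medskip

Our starting point is the method of Wang-Yu \cite{WaY}. They classify blow-ups in a half-space by showing that the set of directions of monotonicity is open, using an improvement of monotonicity lemma that originates in \cite{C,WuY}. In a convex cone this continuity argument stops at $\overline K$, and the blow-ups are no longer explicit. It also leaves open the possibility that the free boundary slides into the corner along a face.

The new observation is that the improvement lemma can be iterated. Near a point where a blow-up $U$ grows at most like the power $\beta$, each application multiplies the constant in an inequality $\partial_pU\ge\tau U$ by a fixed factor. It follows that $U$ grows faster than the power $\beta$ at every point of $\partial K\setminus L$. Such a point cannot be a limit of free boundary points.

\medskip

The paper is organized as follows. Section 2 fixes notation and proves the improvement lemma. Section 3 contains the growth estimates, and Section 4 describes global solutions in a convex cone. We prove Theorems \ref{mt} and \ref{converse} in Section 5, and Theorems \ref{cusp} and \ref{inhom} in Section 6.

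\section{Preliminaries}

We first recall some facts on fully nonlinear equations. We then introduce the classes of solutions and the exponent of a cone. The last subsection contains our main tool.

\subsection{Fully nonlinear elliptic operators}
Let $\mathcal M^\pm$ be the Pucci operators with constants $1/\Lambda$ and $\Lambda$. Uniform ellipticity means
$$
\Mm(X-Y)\le F(X)-F(Y)\le\Mp(X-Y).
$$
Differential inequalities are understood in the viscosity sense. Besides the Harnack inequality, the strong maximum principle and stability, we use the following standard facts \cite{CC,CIL}.

\begin{enumerate}
\item[(F1)] If $F(D^2v)\ge f_1$ and $F(D^2V)\le f_2$, with $f_1,f_2$ continuous, then $\Mp(D^2(v-V))\ge f_1-f_2$.
\item[(F2)] If $|v|\le1$ and $-1\le F(D^2v)\le1$ in $B_2$, then $\|v\|_{C^{1,\epsilon}(B_1)}\le C$ for some $\epsilon>0$.
\item[(F3)] Let $w\ge0$ and $\Mp(D^2w)\ge0$ in $B_2$. Then $\sup_{B_1}w\le C_s\|w\|_{L^s(B_2)}$ for every $s>0$. If also $w=0$ in $\{\ell\le0\}$, where $\ell$ is affine and $|\nabla\ell|=1$, then $w\le C(\sup_{B_2}w)\,\ell^+$ in $B_1$.
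\item[(F4)] Let $\ell$ be linear with $|\nabla\ell|=1$. If $w\ge0$ and $\Mm(D^2w)\le0$ in $B_2\cap\{\ell>0\}$, and $w\ge1$ on a ball of radius $\delta$ contained in $B_1\cap\{\ell>0\}$, then $w\ge c_\delta\,\ell$ in $B_1\cap\{\ell>0\}$.
\end{enumerate}

\subsection{Solutions in convex domains}
For $t\ge0$ put $g(t):=\gamma t^{\gamma-1}$, with $g\equiv1$ if $\gamma=1$. This function is continuous, nondecreasing and concave.

\begin{definition}
A continuous function $v\ge0$ in an open set $G$ is a \emph{subsolution} if $F(D^2v)\ge g(v)$ in $G\cap\{v>0\}$. It is a \emph{supersolution} if $F(D^2v)\le g(v)$ in $G$, and a \emph{solution} if it is both.

For an open convex set $D$ and a ball $B$, or $B=\R^n$, we write $u\in\Sol(D,B)$ if $u\in C(B)$ vanishes in $B\setminus D$ and is a solution in $D\cap B$.
\end{definition}

Solutions to \eqref{main} are, by definition, the elements of $\Sol(\Omega,B_1)$; in particular they are extended by zero. We set
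$$
\Con:=\{u\in\Sol(\Omega,B_1):\ 0\in\overline{\Gamma(u)}\}.
$$
Any $u\in\Sol(D,B)$ is a subsolution in all of $B$ and satisfies $F(D^2u)\ge0$ there. By (F2) it is $C^1$ in $D\cap B$. The rescaling
$$
u_r(x):=r^{-\beta}u(rx)
$$
belongs to $\Sol(r^{-1}D,r^{-1}B)$.

\begin{lemma}[Comparison]\label{comp}
Let $v$ be a subsolution and $V$ a supersolution in $G$. Then $\Mp(D^2(v-V)^+)\ge0$ in $G$. If $G$ is bounded and $\limsup(v-V)\le0$ at $\partial G$, then $v\le V$ in $G$.
\end{lemma}
\begin{proof}
In $\{v>V\}$ we have $v>0$ and $g(v)\ge g(V)$, so (F1) applies.
\end{proof}

By Perron's method, the Dirichlet problem with continuous nonnegative data therefore has a unique solution in every bounded Lipschitz domain.

We write $D_j\to K$ if the $D_j$ are open convex subsets of $K$ and each compact subset of $K$ lies in $D_j$ for large $j$. For instance, $r^{-1}\Omega$ increases to $K$ as $r\downarrow0$, so $r_j^{-1}\Omega\to K$ whenever $r_j\to0$.

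\begin{lemma}[Compactness]\label{compact}
If $u\in\Sol(D,B_2)$ and $u\le M$, then $u$ is Lipschitz in $B_1$ with constant $C(M+1)$.

If $u_j\in\Sol(D_j,B_{R_j})$ are locally uniformly bounded, $D_j\to K$ and $R_j\to\infty$, then a subsequence converges to some $U\in\Sol(K,\R^n)$, locally uniformly in $\R^n$ and in $C^1_{loc}(K)$.
\end{lemma}
\begin{proof}
Let $d:=\dist(\cdot,\R^n\setminus D)$. Supporting half-spaces of $D$ and (F3) give $u\le CMd$ in $B_{3/2}$. For $x\in D\cap B_1$, apply (F2) in the ball about $x$ of radius $\frac12\min\{d(x),\frac12\}$, where $0\le F(D^2u)\le2(M+1)$. This bounds $|\nabla u(x)|$. The second statement follows from the first, (F2) and stability.
\end{proof}

\subsection{Convex cones}
The cone $K$ is open, convex and different from $\R^n$. Hence $K+\overline K\subset K$ and $K\cap L=\emptyset$.

\begin{lemma}\label{geom}
For every compact set $E\subset K$ there are $r_0,\delta>0$ such that $B_{\delta t}(y+te)\subset\Omega$ for all $y\in\overline\Omega\cap B_{r_0}$, $e\in E$ and $0<t\le r_0$.
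\end{lemma}
\begin{proof}
There are $s,\delta_1>0$ with $B_{2\delta_1}(se)\subset\Omega$ for all $e\in E$. If $y\in\overline\Omega\cap B_{\delta_1}$, then $B_{\delta_1}(y+se)\subset\Omega$. By convexity, $B_{\delta_1t/s}(y+te)\subset\Omega$ for $0<t\le s$.
\end{proof}

We call an open convex cone $K'$ \emph{admissible} if $K'\cap\partial B_1$ is a smooth domain in the sphere and $\overline{K'}\setminus\{0\}\subset K$. A hyperplane section of $K$ can be exhausted by bounded smooth convex domains, so admissible cones exhaust $K$.

By Armstrong-Sirakov-Smart \cite[Theorem 1]{ASS}, for each admissible $K'$ there is a unique number $\alpha(K')>0$ for which some $h\in C(\overline{K'})$, homogeneous of degree $\alpha(K')$, satisfies
\begin{equation}\label{hdef}
F(D^2h)=0\ \text{ and }\ h>0\ \text{ in }K',\qquad h=0\ \text{ on }\partial K'.
\end{equation}
We extend $h$ by zero. By (F3), $\alpha(K')\ge1$.

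\begin{definition}\label{exponent}
We set $\alpha(K):=\inf\{\alpha(K'):\ K'\text{ is admissible}\}$.
\end{definition}

For the Laplacian, $\alpha(K)(\alpha(K)+n-2)$ is the first Dirichlet eigenvalue of $K\cap\partial B_1$.

\subsection{Improvement of monotonicity}
Define $a>0$ by $\Lambda\beta(\beta+n-2)a^{2-\gamma}=\gamma$, and put
$$
b(x):=a|x|^\beta,\qquad m:=a2^{-\beta}.
$$
Then $b\in C^2$ and
\begin{equation}\label{bdef}
\Mp(D^2b)=g(b),\qquad b=m\rho^\beta\ \text{ on }\partial B_{\rho/2}.
\end{equation}
In particular $b$ is a supersolution.

The next lemma is a variant of the improvement of monotonicity in \cite[Section 2.3]{WaY}. Here it is important that the same constant $\tau$ appears in the hypothesis and in the conclusion.

\begin{lemma}\label{improve}
Let $u\in\Sol(D,B_{2\rho}(x_*))$ and $\tau>0$. Suppose that $e\in\R^n$ and $t_0>0$ are such that $x+te\in D$ for all $x\in D\cap B_{2\rho}(x_*)$ and $0\le t\le t_0$. If
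$$
\partial_eu\ge\tau(u-m\rho^\beta)\quad\text{in }D\cap B_{2\rho}(x_*),
$$
then
$$
\partial_eu\ge\tau u\quad\text{in }D\cap B_\rho(x_*).
$$
\end{lemma}
\begin{proof}
Fix $x_0\in D\cap B_\rho(x_*)$ and $t\in(0,t_0]$ with $t|e|<\rho/2$. Put $\eta:=\exp(-\tau t)$ and
$$
V(x):=\eta\,u(x+te)+(1-\eta)\,b(x-x_0).
$$
By the homogeneity of $F$, \eqref{bdef} and the concavity of $g$,
$$
F(D^2V)\le\eta\,g(u(x+te))+(1-\eta)\,g(b(x-x_0))\le g(V)\quad\text{in }D\cap B_{\rho/2}(x_0).
$$
For $x\in D\cap\partial B_{\rho/2}(x_0)$, we integrate the hypothesis from $x$ to $x+te$ and get
$$
\eta\,\big(u(x+te)-m\rho^\beta\big)\ge u(x)-m\rho^\beta,
$$
which says that $V(x)\ge u(x)$. On $\partial D$ we have $u=0\le V$. Lemma \ref{comp} now gives
$$
u(x_0)\le V(x_0)=\exp(-\tau t)\,u(x_0+te).
$$
Letting $t\to0$, we obtain $\partial_eu(x_0)\ge\tau u(x_0)$.
\end{proof}

\section{Growth and nondegeneracy of solutions}

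In this section we show that solutions vanish near the origin when $\alpha(K)\ge\beta$, and that they grow at most like the power $\beta$ from free boundary points when $\alpha(K)<\beta$. We begin with two general estimates.

\begin{lemma}[Nondegeneracy]\label{nondeg}
If $u\in\Sol(D,B)$, $x_0\in\overline{\{u>0\}}$ and $\overline{B_\rho(x_0)}\subset B$, then $\max_{\partial B_\rho(x_0)}u\ge a\rho^\beta$.
\end{lemma}
\begin{proof}
By continuity we may assume $u(x_0)>0$. If the estimate fails, then Lemma \ref{comp} gives $u\le b(\cdot-x_0)$ in $B_\rho(x_0)$, and so $u(x_0)=0$.
\end{proof}

The second estimate is of Carleson type. We use the argument of De Silva-Savin \cite{DS}.

\begin{lemma}\label{carleson}
Let $D\ne\R^n$ be open and convex. Let $u\in C(B_{4\rho}(y))$ be nonnegative, vanish outside $D$, and satisfy $0\le F(D^2u)\le g(u)$ in $D\cap B_{4\rho}(y)$. If $|\xi|=\rho$, $\delta\in(0,1)$ and $B_{\delta\rho}(y+\xi)\subset D$, then
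$$
\sup_{B_\rho(y)}u\le C\big(u(y+\xi)+\rho^\beta\big),\qquad C=C(n,\Lambda,\delta).
$$
\end{lemma}
\begin{proof}
We may take $y=0$ and $\rho=1$. The function $w:=u+1$ satisfies $\Mp(D^2w)\ge0$ and $\Mm(D^2w)\le2w$ in $D\cap B_4$, so it obeys the interior Harnack inequality.

For $x\in D\cap B_2$ let $d(x):=\min\{\delta,\dist(x,\partial D)\}$. The convex hull of $B_{d(x)}(x)$ and $B_\delta(\xi)$ lies in $D\cap B_3$. It contains a Harnack chain from $x$ to $\xi$ with at most $C\log(2/d(x))$ balls. Hence
$$
w(x)\le Cd(x)^{-N}w(\xi)
$$
for some $N=N(n,\Lambda,\delta)$. By convexity, the points of $D\cap B_2$ within distance $t$ of $\partial D$ form a set of measure at most $Ct$. Thus $\int_{D\cap B_2}d^{-1/2}\le C$. Since $\Mp(D^2u)\ge0$ in $B_2$, we conclude by (F3) with $s=1/(2N)$.
\end{proof}

We next dispose of narrow cones, including the borderline case.

\begin{lemma}\label{narrow}
If $\alpha(K)\ge\beta$, then every $u\in\Sol(\Omega,B_1)$ vanishes in a neighborhood of the origin.
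\end{lemma}
\begin{proof}
Let $K_j$ be admissible cones that increase to $K$, and fix a unit vector $\xi\in K_1$. Let $h_j$ solve \eqref{hdef} in $K_j$ with $h_j(\xi)=1$. Lemma \ref{carleson} gives $h_j\le C_1$ in $B_1$. Since $\alpha(K_j)\ge\beta$, we get $h_j\le C_1|x|^\beta$ in $B_1$. By the Harnack inequality, a subsequence converges locally uniformly in $K$ to a function $h>0$ with
$$
F(D^2h)=0\ \text{ in }K,\qquad h\le C_1|x|^\beta\ \text{ in }K\cap B_1.
$$

We claim that for $N\ge0$ and $\rho\le1/4$,
\begin{equation}\label{absorb}
u\le Nh+m\rho^\beta\ \text{ in }\Omega\cap B_{2\rho}\quad\Longrightarrow\quad u\le Nh\ \text{ in }\Omega\cap B_\rho.
\end{equation}
Indeed, for $x_0\in\Omega\cap B_\rho$ the function $Nh+b(\cdot-x_0)$ is a supersolution in $K$. It lies above $u$ at the boundary of $\Omega\cap B_{\rho/2}(x_0)$, and therefore also at $x_0$.

The set $\{u\ge m4^{-\beta}\}\cap\overline{B_{1/2}}$ is a compact subset of $K$. So the hypothesis of \eqref{absorb} holds for $\rho=1/4$ and some $N$. Put $\epsilon:=m/(2^\beta C_1)$, so that $\epsilon h\le m\rho^\beta$ in $K\cap B_{2\rho}$. By \eqref{absorb}, the inequality $u\le Nh$ in $\Omega\cap B_{2\rho}$ implies $u\le(N-\epsilon)^+h$ in $\Omega\cap B_\rho$. After finitely many steps the constant is zero.
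\end{proof}

In the remaining cones there is a homogeneous subsolution.

\begin{lemma}\label{barrier}
If $\alpha(K)<\beta$, there are an admissible cone $K'$ and a subsolution $\Phi$ in $\R^n$, homogeneous of degree $\beta$, with $\{\Phi>0\}=K'$.
\end{lemma}
\begin{proof}
Choose $K'$ with $\alpha':=\alpha(K')<\beta$, and let $h$ solve \eqref{hdef}. The function $h$ is $C^1$ in $\overline{K'}\setminus\{0\}$. Its gradient does not vanish there, by Euler's identity in $K'$ and by Hopf's lemma on $\partial K'$. Since $\alpha'\ge1$,
$$
|\nabla h|\ge c|x|^{\alpha'-1}\ge c'h^{1-1/\alpha'}.
$$
Let $q:=\beta/\alpha'>1$ and $\Phi:=Ah^q$. Note that $q-2/\alpha'=q(\gamma-1)$. In $K'$, the chain rule (applied to test functions) gives
$$
F(D^2\Phi)\ge\Lambda^{-1}Aq(q-1)h^{q-2}|\nabla h|^2\ge cA\,h^{q(\gamma-1)}.
$$
For large $A$ this exceeds $g(\Phi)=\gamma A^{\gamma-1}h^{q(\gamma-1)}$.
\end{proof}

\begin{lemma}[Growth from the free boundary]\label{growth}
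Suppose that $\alpha(K)<\beta$. There are $r_0,M>0$ such that for all $u\in\Sol(\Omega,B_1)$ and $y\in\overline{\Gamma(u)}\cap B_{r_0}$,
$$
u(x)\le M|x-y|^\beta\quad\text{in }B_{r_0}(y).
$$
\end{lemma}
\begin{proof}
Take $K'$ and $\Phi$ from Lemma \ref{barrier}. Take $r_0\le1/8$ and $\delta<1$ from Lemma \ref{geom}, with $E=\overline{K'}\cap\partial B_1$. By continuity we may assume $y\in\Gamma(u)$. Let $0<\rho\le r_0$.

Suppose that $u(y+\cdot)>\Phi$ on $\overline{K'}\cap\partial B_\rho$. Fix $e\in K'$. For small $t>0$, the point $y':=y-te$ lies in $\Omega\cap B_{r_0}$ and the same inequality holds for $u(y'+\cdot)$. This function is a solution in $K'\cap B_\rho$, so it lies above $\Phi$ there. Then $u(y)\ge\Phi(te)>0$, which is false.

Hence $u(y+\xi)\le\Phi(\xi)\le C\rho^\beta$ for some $\xi\in\overline{K'}\cap\partial B_\rho$. Since $B_{\delta\rho}(y+\xi)\subset\Omega$, Lemma \ref{carleson} gives $\sup_{B_\rho(y)}u\le M\rho^\beta$.
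\end{proof}

For a fixed $M>0$, we define the class of \emph{global solutions}
$$
\Glo:=\big\{U\in\Sol(K,\R^n):\ U\le M|x|^\beta\ \text{ and }\ 0\in\overline{\{U>0\}}\big\}.
$$
It is invariant under $U\mapsto U_r$. By Lemmas \ref{compact} and \ref{nondeg}, it is compact for the convergence in Lemma \ref{compact}. Now let $\alpha(K)<\beta$ and take $M$ from Lemma \ref{growth}. If $u_j\in\Con$ and $r_j\to0$, the same lemmas show that along a subsequence
\begin{equation}\label{blowup}
(u_j)_{r_j}\to U\in\Glo.
\end{equation}

\section{Global solutions in a convex cone}

This section is devoted to the following description of $\Glo$. We do not assume that its elements are homogeneous.

\begin{lemma}\label{class}
Let $U\in\Glo$.
\begin{enumerate}
\item[(i)] For every $e\in\overline K$ we have $\partial_eU\ge0$ in $K$. In particular, $U$ is invariant along $L$ and positive in $K$.
\item[(ii)] For every $p\in\overline K\setminus L$,
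$$
\limsup_{x\to p}\frac{U(x)}{|x-p|^\beta}=\infty.
$$
\end{enumerate}
\end{lemma}

The proof comes at the end of the section, after three lemmas. The first two show that monotonicity in a direction outside $L$ is strict and stable.

\begin{lemma}\label{strict}
Let $U\in\Glo$ and $e\in\overline K\setminus L$. If $\partial_eU\ge0$ in $K$, then $\partial_eU>0$ in $\{U>0\}$.
\end{lemma}
\begin{proof}
Applying (F1) to difference quotients and passing to the limit, we see that $w:=\partial_eU$ satisfies $\Mm(D^2w)\le g'(U)w$ in $\{U>0\}$. By the strong maximum principle, on each component of $\{U>0\}$ either $w>0$ or $w\equiv0$.

Let $U(x)>0$. Since $-e\notin\overline K$, the half-line $\{x-te:t\ge0\}$ leaves $K$, so it contains a first zero of $U$. Somewhere between $x$ and this zero we have $w>0$, at a point in the component of $x$.
\end{proof}

\begin{lemma}\label{stable}
Let $u_j\in\Sol(D_j,B_{R_j})$ converge to $U\in\Glo$ as in Lemma \ref{compact}. Let $e_j\to e\in\overline K\setminus L$, and suppose that $x+te_j\in D_j$ for all $x\in D_j\cap B_4$ and $t\in[0,1]$. If $\partial_eU\ge0$ in $K$, then there is $\tau>0$ such that, for large $j$,
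$$
\partial_{e_j}u_j\ge\tau u_j\quad\text{in }D_j\cap B_1.
$$
\end{lemma}
\begin{proof}
For $t\in(0,1]$, the function $w:=t^{-1}(u_j-u_j(\cdot+te_j))^+$ vanishes outside $D_j$. By Lemma \ref{comp}, $\Mp(D^2w)\ge0$ in $B_4$. By Lemma \ref{compact}, $w$ is bounded in $B_4$, uniformly in $t$ and in large $j$. We apply (F3) with $s=1$ and let $t\to0$ to obtain
$$
\epsilon_j:=\sup_{D_j\cap B_2}(\partial_{e_j}u_j)^-\le C\int_{D_j\cap B_4}(\partial_{e_j}u_j)^-.
$$
The integrand is bounded and tends to zero pointwise, so $\epsilon_j\to0$.

For large $j$, the set $\{u_j\ge m/2\}\cap B_2$ is contained in $\{U\ge m/4\}\cap\overline{B_2}$, which is a compact subset of $\{U>0\}$. By Lemma \ref{strict}, there is $\delta>0$ such that $\partial_{e_j}u_j\ge\delta$ on this set for large $j$. Choose $\tau>0$ with $\tau u_j\le\delta$ in $B_2$ for all large $j$. Then
$$
\partial_{e_j}u_j\ge\tau u_j\quad\text{in }\{u_j\ge m/2\}\cap B_2.
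$$
In the rest of $D_j\cap B_2$, for large $j$,
$$
\partial_{e_j}u_j\ge-\epsilon_j\ge-\tau m/2\ge\tau(u_j-m).
$$
Lemma \ref{improve} with $\rho=1$ gives the conclusion.
\end{proof}

To start a continuity argument we need one direction of monotonicity. For $\gamma>1$ we use reflections, as in \cite{BCN}. For $\gamma=1$ we compare with a linear function, in the spirit of \cite{IM}.

\begin{lemma}\label{start}
There is $e\in K$ such that $\partial_eU\ge0$ in $K$ for all $U\in\Glo$.
\end{lemma}
\begin{proof}
Let $K^*:=\{y:\ y\cdot x\ge0\text{ for all }x\in K\}$. If $K$ and $K^*$ were disjoint, some $y\neq0$ would satisfy $y\cdot x\ge0$ for $x\in K$ and $y\cdot x\le0$ for $x\in K^*$. Then $y\in K^*$ and $|y|^2\le0$, which is impossible. So there is a unit vector $e\in K$ such that $\ell(x):=e\cdot x$ is positive in $K$. Fix $U\in\Glo$.

\medskip
\emph{Case 1: $\gamma>1$.} Let $\lambda>0$ and $U^\lambda(x):=U(x+2(\lambda-\ell(x))e)$. Since $e\in K$ and $F$ is invariant under reflections, $U^\lambda$ is a solution in $G:=K\cap\{\ell<\lambda\}$. Let $w:=(U-U^\lambda)^+$ in $G$ and $w:=0$ elsewhere. Then $w$ is continuous and $\Mp(D^2w)\ge0$ in $\R^n$. It is supported in the slab $\{0\le\ell\le\lambda\}$, so (F3) with $s=1$ gives
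$$
\sup_{B_R}w\le\frac{C\lambda}{R}\sup_{B_{2R}}w\quad\text{for all }R>0.
$$
As $w$ has polynomial growth, finitely many applications of this inequality show that $\sup_{B_R}w\to0$ as $R\to\infty$. Hence $U\le U^\lambda$ in $G$, and $\partial_eU\ge0$ on $K\cap\{\ell=\lambda\}$.

\medskip
\emph{Case 2: $\gamma=1$.} Take $x\in B_{1/2}$ with $U(x)>0$. The segment from $x$ to $x-\ell(x)e$ stays in $B_{1/2}$ and ends outside $K$. Thus $\partial_eU>0$ at some point of $K\cap B_{1/2}$. Since $\Glo$ is compact, there is $\delta>0$ such that each element of $\Glo$ has positive derivative in the direction $e$ on some ball of radius $2\delta$ in $K\cap B_1$. By scaling, for every $R>0$,
\begin{equation}\label{ball}
\partial_eU>0\quad\text{on some ball }B_{2\delta R}(\xi_R)\subset K\cap B_R.
\end{equation}

Fix $t\in(0,1)$ and let $w:=(U-U(\cdot+te))^+$. It vanishes outside $K$ and satisfies $\Mp(D^2w)\ge0$ in $\R^n$. Since $\beta=2$, Lemma \ref{compact} and scaling give $w\le C(1+|x|)$. Applying (F3) in large balls, we find that
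$$
N:=\sup_{\{\ell>0\}}w/\ell<\infty.
$$
The function $N\ell-w$ is nonnegative and satisfies $\Mm(D^2(N\ell-w))\le0$ in $\{\ell>0\}$. For $R\ge1/\delta$, \eqref{ball} gives $w=0$ and $\ell\ge\delta R$ in $B_{\delta R}(\xi_R)$. By (F4),
$$
N\ell-w\ge cN\ell\quad\text{in }B_R\cap\{\ell>0\},
$$
with $c>0$ independent of $R$. Letting $R\to\infty$ we get $N\le(1-c)N$. Thus $w\equiv0$ for every $t\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{class}]
\emph{Step 1.} We prove (i) by opening the cone of monotonicity, following \cite[Section 4]{WaY}. The compactness of $\Glo$ takes the place of homogeneity. Let
$$
\mathcal C:=\{e\in K:\ \partial_eU\ge0\text{ in }K\text{ for all }U\in\Glo\}.
$$
This set is closed in $K$, and it is nonempty by Lemma \ref{start}.

Suppose that it is not open. Then there are $e_j\in K$ with $e_j\to e\in\mathcal C$, solutions $U_j\in\Glo$ and points $x_j\in K$ such that $\partial_{e_j}U_j(x_j)<0$. After rescaling we may assume that $|x_j|=1/2$, and along a subsequence $U_j$ converges in $\Glo$. This contradicts Lemma \ref{stable} with $D_j=K$.

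Since $K$ is connected, $\mathcal C=K$, and monotonicity extends to $\overline K$ by continuity. Given $x\in K$, there is a point $y$ close to $0$ with $U(y)>0$ and $x-y\in K$. Hence $U(x)\ge U(y)>0$.

\medskip
\emph{Step 2.} Suppose that (ii) fails. By scaling we may assume $|p|=1/2$. As $U\le M|x|^\beta$, there is $C$ with $U(p+y)\le C|y|^\beta$ for all $y\in\R^n$. By (i),
$$
U(sp+y)\le U(p+y)\le C|y|^\beta\quad\text{for all }s\in[0,1].
$$
So there is $M_1>m$ such that
\begin{equation}\label{segment}
U\le M_1\rho^\beta\quad\text{in }B_{2\rho}(sp),\quad\text{for all }\rho>0\text{ and }s\in[0,1].
\end{equation}

Put $\nu:=M_1/(M_1-m)>1$ and $\rho_k:=2^{-k-1}$. We claim that there is $\tau>0$ such that, for all $k\ge0$ and $s\in[0,1]$,
\begin{equation}\label{iterate}
\partial_pU\ge\tau\nu^kU\quad\text{in }K\cap B_{\rho_k}(sp).
\end{equation}
For $k=0$, this follows from (i) and Lemma \ref{stable} applied to constant sequences. Assume that it holds for $k$. By \eqref{segment}, in $B_{\rho_k}(sp)=B_{2\rho_{k+1}}(sp)$ we have
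$$
\nu\,(U-m\rho_{k+1}^\beta)\le\nu\Big(1-\frac m{M_1}\Big)U=U.
$$
Therefore $\partial_pU\ge\tau\nu^{k+1}(U-m\rho_{k+1}^\beta)$ in $K\cap B_{2\rho_{k+1}}(sp)$. Lemma \ref{improve} gives \eqref{iterate} for $k+1$.

By Lemma \ref{nondeg}, there is $y\in K$ with $|y|=\rho_k/2$ and $U(y)\ge a|y|^\beta$. Integrating \eqref{iterate} along the segment from $y$ to $p+y$, we obtain
$$
C|y|^\beta\ge U(p+y)\ge\exp(\tau\nu^k)\,U(y)\ge a\exp(\tau\nu^k)\,|y|^\beta.
$$
This is false for large $k$.
\end{proof}

\section{Proofs of Theorems \ref{mt} and \ref{converse}}

We first transfer monotonicity from the blow-ups to the solutions.

\begin{lemma}\label{local}
Suppose that $\alpha(K)<\beta$. Let $E$ be a compact subset of $K$ or, if $\Omega=K$, of $\overline K\setminus L$. There is $r>0$ such that $\partial_eu\ge0$ in $\Omega\cap B_r$ for all $u\in\Con$ and $e\in E$.
\end{lemma}
\begin{proof}
Otherwise there are $u_j\in\Con$, $e_j\in E$ and $x_j\in\Omega$ with $x_j\to0$ and $\partial_{e_j}u_j(x_j)<0$. Put $r_j:=2|x_j|$ and $D_j:=r_j^{-1}\Omega$. Along a subsequence, \eqref{blowup} holds and $e_j\to e\in E$. Lemma \ref{class} gives $\partial_eU\ge0$. The condition on $D_j$ and $e_j$ in Lemma \ref{stable} holds for large $j$, by Lemma \ref{geom} or because $K+\overline K\subset K$. Thus $\partial_{e_j}u_j\ge0$ in $\Omega\cap B_{r_j}$ for large $j$, a contradiction.
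\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Since $\Con\ne\emptyset$, Lemma \ref{narrow} gives $\alpha(K)<\beta$.

If \eqref{spine} fails, there are $\epsilon>0$, $u_j\in\Con$ and $x_j\in\Gamma(u_j)$ with
$$
r_j:=|x_j|\to0,\qquad\dist(x_j,L)\ge\epsilon r_j.
$$
Along a subsequence, \eqref{blowup} holds and $x_j/r_j\to p\in\overline K\setminus L$. Lemma \ref{growth} at the point $x_j$ gives
$$
(u_j)_{r_j}(x)\le M|x-x_j/r_j|^\beta\quad\text{in }B_{r_0/r_j}(x_j/r_j).
$$
In the limit, $U\le M|x-p|^\beta$, contrary to Lemma \ref{class}(ii). This proves \eqref{spine}.

If $L=\{0\}$, then \eqref{spine} excludes free boundary points close to the origin. Hence $L\ne\{0\}$.

Finally, apply Lemma \ref{local} with $E$ a closed ball in $K$. Near the origin, $u$ is then nondecreasing along an open cone of directions. So $\partial\{u>0\}$ is a Lipschitz graph there, and $\Gamma(u)$ is the part of it that lies in $\Omega$.
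\end{proof}

For the converse, we construct a solution that is positive near one point of the spine and zero near another.

\begin{proof}[Proof of Theorem \ref{converse}]
Let $e_1\in L$ be a unit vector, and write $x=(x_1,x'')$ accordingly. The function $d:=\dist(\cdot,\R^n\setminus K)$ is concave in $K$, does not depend on $x_1$, and satisfies $d\le|x''|$. For constants $A_1$ and $T$ to be chosen, let $u$ be the solution in
$$
Q:=K\cap\{|x_1|<T,\ |x''|<1\}
$$
with boundary values $\varphi:=A_1\min\{x_1^+,1\}\,d$.

\medskip
\emph{Step 1: $u>0$ in $K$ near $\frac T2e_1$.} Take $K'$ and $\Phi$ from Lemma \ref{barrier}. There is $\delta>0$ such that $d(y+\xi)\ge\delta|\xi|$ for all $y\in K$ and $\xi\in K'$. If moreover $x=y+\xi\in\overline Q$, then $|\xi|\le1/\delta$, and so $\Phi(\xi)\le A_1d(x)$ for a constant $A_1$ independent of $T$. This fixes $A_1$.

For large $T$ and all $y\in K\cap B_1(\frac T2e_1)$, it follows that $\Phi(\cdot-y)\le\varphi$ on $\partial Q$. Hence $\Phi(\cdot-y)\le u$ in $Q$. Every point of $Q\cap B_1(\frac T2e_1)$ belongs to $y+K'$ for some such $y$, so $u$ is positive there.

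\medskip
\emph{Step 2: $u=0$ near $-\frac T2e_1$.} Let $T$ be so large that $a(T/2-1)^\beta\ge A_1$. For $x_0\in Q\cap B_1(-\frac T2e_1)$, we then have $b(\cdot-x_0)\ge\varphi$ on $\partial Q$. By comparison, $u(x_0)=0$.

\medskip
\emph{Step 3.} Consider the set of $s\in[-T/2,T/2]$ such that $u>0$ in $K$ near $se_1$, and the set of $s$ such that $u=0$ in $K$ near $se_1$. These sets are relatively open, disjoint and nonempty, so some $s$ belongs to neither. For each $r\in(0,1)$, the connected set $K\cap B_r(se_1)$ contains a zero of $u$ and a point where $u>0$. It therefore contains a free boundary point. The translate $u(\cdot+se_1)$ belongs to $\Con$.
\end{proof}

\begin{remark}\label{mono}
The solution just constructed satisfies $\partial_{e_1}u\ge0$, and $\partial_{e_1}u>0$ in $\{u>0\}$. Indeed, $A_1d$ is a supersolution, so $u\le A_1d$. Together with the monotonicity of $\varphi$, this gives $u\le u(\cdot+te_1)$ on the boundary of $Q\cap(Q-te_1)$ for $t>0$, and hence inside. Strictness follows as in Lemma \ref{strict}, because $u=0$ on $\{x_1=-T\}$.
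\end{remark}

\begin{remark}\label{nonconvex}
Without convexity, the free boundary can enter the vertex of a cone that lies strictly inside a half-space. Let $n\ge3$ and $F=\Delta$. Take a circular cone $K'$, admissible for $\{x_n>0\}$, with $\alpha(K')<\beta$, and the corresponding subsolution $\Phi$. Let $\Omega\supset K'$ be the cone over a connected Lipschitz domain compactly contained in the upper hemisphere. Choose it so that near one boundary ray it coincides with a dihedral wedge of angle at most $\pi/\beta$.

The solution in $\Omega\cap B_1$ with boundary values $\Phi$ is positive in $K'\cap B_1$. By Lemma \ref{narrow}, it vanishes near each point of that ray in $B_1\setminus\{0\}$. Its free boundary therefore meets $\partial B_r$ for every $r\in(0,1)$.
\end{remark}

\section{Proofs of Theorems \ref{cusp} and \ref{inhom}}

In the first proof we use the classical boundary Harnack principle for harmonic functions in Lipschitz domains \cite[Chapter 11]{CS}.

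\begin{proof}[Proof of Theorem \ref{cusp}]
Write $x=(z,y)\in L\times L^\perp$, so that $K=L\times K_0$ and $\dist(x,L)=|y|$. Put $\alpha:=\alpha(K)$, which lies in $(1,2)$ because $K$ is not a half-space. Let $h$ be the positive harmonic function in $K$ of degree $\alpha$ that vanishes on $\partial K$. It depends only on $y$.

\medskip
\emph{Step 1: the upper bound.} Let $u\in\Con$ and let $e\in L$ be a unit vector. For small $t>0$, the function $t^{-1}|u(\cdot+te)-u|$ is subharmonic near the origin by Lemma \ref{comp}, and it vanishes outside $K$. By Lemmas \ref{growth} and \ref{compact}, it is bounded in a fixed ball, uniformly in $t$, $e$ and $u$. Comparing it with its harmonic replacement and using the boundary Harnack principle, we obtain
\begin{equation}\label{tangential}
|\partial_eu|\le Ch\quad\text{in }K\cap B_{r_1},
\end{equation}
with $C$ and $r_1$ depending only on $K$.

We claim that for some $C_0$ and $r_0$ depending only on $K$,
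\begin{equation}\label{upper}
|y|\le C_0|z|^\kappa\quad\text{on }\Gamma(u)\cap B_{r_0}.
\end{equation}
Otherwise there are $u_j\in\Con$ and $(z_j,y_j)\in\Gamma(u_j)$ tending to $0$, with $\rho_j:=|y_j|>j|z_j|^\kappa$. Along a subsequence, $(u_j)_{\rho_j}\to U\in\Glo$ and $(0,y_j/\rho_j)\to p\in\overline K\setminus L$. Define
$$
v_j(x):=\rho_j^{-2}u_j\big((z_j,0)+\rho_jx\big).
$$
By \eqref{tangential}, on each compact set and for large $j$,
$$
|v_j-(u_j)_{\rho_j}|\le C|z_j|\rho_j^{\alpha-2}h\le Cj^{-1/\kappa}h.
$$
So $v_j\to U$ as well. Lemma \ref{growth} at $(z_j,y_j)$ now yields $U\le M|x-p|^2$, contrary to Lemma \ref{class}(ii). This proves \eqref{upper}, and with it the first assertion.

\medskip
For the second assertion we may assume $\dim L=1$, since an example in $\R\times K_0$ extends constantly in the other directions of $L$. Let $u\in\Con$ be the solution from Theorem \ref{converse}. By Remark \ref{mono}, $w:=\partial_zu$ is nonnegative, and it is positive and harmonic in $\{u>0\}$. Fix a unit vector $\xi\in K_0$. From now on constants may depend on $u$.

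\medskip
\emph{Step 2: a lower bound for $w$.} By Lemma \ref{local} and $0\in\overline{\{u>0\}}$, we have $u(0,t\xi)>0$ for small $t>0$. The set
$$
G:=\{(z,y)\in K\cap B_{r_0}:\ |y|>C_0|z|^\kappa\}
$$
is connected and contains no free boundary point. Hence $u>0$ in $G$.

Let $\Sigma:=K\cap\partial B_1$. Choose $\epsilon\in(0,(\kappa-1)\alpha)$ so that $\mu:=(\alpha+\epsilon)(\alpha+\epsilon+n-2)$ is not a Dirichlet eigenvalue of $\Sigma$. As $\Sigma$ is a Lipschitz domain, there is $\psi\in C(\overline\Sigma)$ with $\Delta_{\mathbb S^{n-1}}\psi+\mu\psi=0$ in $\Sigma$ and $\psi=-1$ on $\partial\Sigma$. The function
$$
\Psi(x):=h(x)+|x|^{\alpha+\epsilon}\psi(x/|x|)
$$
is harmonic in $K$ and negative on $\partial K\setminus\{0\}$. At points $x\in K\setminus G$ close to $0$, the direction $x/|x|$ is close to $\partial\Sigma$ and $h\le C|x|^{\kappa\alpha}$. So $\Psi<0$ at these points too.

Thus, for small $r$, the closure of $P:=\{\Psi>0\}\cap K\cap B_r$ lies in $G\cup\{0\}$. In particular $w\ge c\Psi$ on $\overline P\cap\partial B_r$ for some $c>0$. On the rest of $\partial P$ we have $\Psi=0$. The maximum principle gives $w\ge c\Psi$ in $P$, and so
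\begin{equation}\label{axis}
w(0,t\xi)\ge ct^\alpha\quad\text{for small }t>0.
\end{equation}

\medskip
\emph{Step 3: the size of the contact set.} Let $\rho:=c_1t^\kappa$ with $c_1\in(0,1)$ to be chosen and $t$ small, and put $y_0:=\rho\xi$. We claim that $u(-t,y_0)=0$.

Suppose not. Near the origin $u$ is nondecreasing in $z$, and by Lemma \ref{local} also in all directions of $\{0\}\times\overline{K_0}$. So $u>0$, and $w$ is positive and harmonic, in the Lipschitz domain
$$
Z:=\{(z,y):\ |z|<t,\ y-y_0\in K_0,\ |y-y_0|<2t\}.
$$
Since $\rho/t\to0$ as $t\to0$, the point $(0,t\xi)$ lies in $Z$ at distance at least $ct$ from $\partial Z$. We apply the boundary Harnack principle to a harmonic minorant of $w$ that vanishes where $y-y_0\in\partial K_0$. With \eqref{axis}, this gives
$$
w(z,y)\ge c\,h(y-y_0)\quad\text{in }Z\cap\{|z|\le t/2,\ |y-y_0|\le t\}.
$$
Take $y=2\rho\xi$ and integrate in $z$ from $-t/2$ to $0$. By Lemma \ref{growth},
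$$
4M\rho^2\ge u(0,2\rho\xi)\ge ct\rho^\alpha,
$$
where $c$ is independent of $t$ and $c_1$. Since $\rho^{2-\alpha}=c_1^{2-\alpha}t$, this is false when $c_1$ is small. The claim follows.

For small $t$, the segment $\{(-t,s\xi):\ c_1t^\kappa\le s\le t\}$ thus joins a zero of $u$ to a point of $G$. It contains a free boundary point $x$, which satisfies $|x|\le2t$ and $\dist(x,L)\ge c_1t^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inhom}]
The rescaling $u_r$ now solves the problem for the operator
$$
F_r(X):=r^{2-\beta}F(r^{\beta-2}X),
$$
which has the same ellipticity constants as $F$. Since $\beta>2$, $F_r$ converges locally uniformly to the trace as $r\to0$. The proofs of Lemmas \ref{comp}, \ref{compact}, \ref{nondeg} and \ref{carleson} use only ellipticity and $F(0)=0$, so they apply to these operators.

Construct $\Phi=Ah^q$ as in Lemma \ref{barrier}, for the Laplacian. Then $h$ is smooth in $\overline{K'}\setminus\{0\}$, and in $K'$ we have $D^2\Phi=X+Y$, where
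$$
X:=Aqh^{q-1}D^2h,\qquad Y:=Aq(q-1)h^{q-2}\nabla h\otimes\nabla h\ge0.
$$
Fix $A$ so large that $\tr Y\ge2\Lambda g(\Phi)$. We have $\tr X=0$, $|X|\le C|x|^{\beta-2}$ and $|X|\le C\tr Y$. Therefore, for small $|x|$,
$$
F(D^2\Phi)\ge F(X)+\Lambda^{-1}\tr Y\ge(2\Lambda)^{-1}\tr Y\ge g(\Phi).
$$
So $\Phi$ is a subsolution for $F$ in a small ball, and Lemma \ref{growth} holds with the same proof.

It follows that \eqref{blowup} holds, with $\Glo$ the class of global solutions for the Laplacian. Lemma \ref{class} applies to this class, and \eqref{spine} follows as in the proof of Theorem \ref{mt}.
\end{proof}

\end{document}
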